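\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\wh{\widehat}
\def\com#1{\quad\textrm{#1}\quad}
\DeclareMathOperator{\sgn}{sgn}

\title{Weak* Solutions and Fracture:\\ A Proof at a Single Material Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miroshnikov and Young showed that weak* solutions of one-dimensional
dynamic elasticity can contain cracks exactly when the stress is
sublinear, and that cracks do not form in entropy solutions.  We give a
short proof of their theorem by evaluating the equations at one fixed
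material point.  The only analytic step is one use of dominated
convergence.  We need neither a discontinuity curve nor piecewise
smoothness, and we find that the width of every crack is nonincreasing in
time.  An example shows that the condition of finite strain at a crack,
which the original proof also uses, cannot be dropped.
\end{abstract}

\section{Introduction}

The motion of a one-dimensional elastic body is governed, in a material
frame, by the system
\begin{equation}
  \partial_t u - \partial_x v = 0, \qquad
  \partial_t v - \partial_x \tau(u) = 0,
\label{elast}
\end{equation}
where $u>0$ is the strain, $v$ is the velocity, and the stress $\tau$ is
increasing and concave.  When the body breaks, the strain acquires a Dirac
mass whose weight is the width of the crack, and $\tau(u)$ loses its
pointwise meaning.  The vacuum raises the same issue in Lagrangian gas
dynamics, where the specific volume becomes a Radon measure~\cite{Wagner}.

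Prompted by the cavitating solutions of Pericak-Spector and
Spector~\cite{PS}, Giesselmann and Tzavaras~\cite{GT} studied an explicit
cracked motion by mollification.  They showed that it solves \eqref{elast}
in a limiting sense when $L_\tau:=\lim_{u\to\infty}\tau(u)/u$ vanishes,
and they computed the energy needed to open the crack.  Miroshnikov and
Young~\cite{MY2} then treated cracks within their theory of weak*
solutions~\cite{MY1}, which reads \eqref{elast} as an ODE in the space of
measures.  Their theorem \cite[\S6.2]{MY2} says that weak* solutions with
cracks exist if and only if $L_\tau=0$, and that a crack violates the
entropy condition unless it is already present in the data.  Their proof,
the only one we know of, follows a curve $x=X(t)$ off which the solution
is differentiable, and computes every term of the equations and of the
entropy production as a distribution.

In this paper we fix a material point $x$ and ask only what mass each term
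assigns to the set $\{x\}$.  For a spatial derivative this mass is a jump,
and for a time derivative it is the derivative of the mass.  Write $w$ for
the crack width at $x$, $\sigma$ for the stress, and
$\tau_\infty=\lim_{u\to\infty}\tau(u)$.  The two equations and the entropy
inequality become
\[
  w'=[v], \qquad 0=[\sigma], \qquad \tau_\infty\,w'\le[v\,\sigma].
\]
Hence $(\tau_\infty-\sigma)\,w'\le0$, and the crack cannot widen.

The definitions we use are those of~\cite{MY2}, and this last inequality
is the one reached there for piecewise differentiable solutions.  Our
contribution is the direct route to it, which is valid for all weak*
solutions.  Shrinking a test function to a point is of course a standard
device.  The closest related results concern scalar laws, whose
measure-valued solutions go back to Demengel and Serre~\cite{DS}.  Bertsch,
Smarrazzo, Terracina and Tesei~\cite{BSTT} proved that for a sublinear flux
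the singular part of such an entropy solution is nonincreasing in time.  We
do not use those results, or any lemma of~\cite{MY2}.

In Section~\ref{sec:prelims} we fix notation and prove our one lemma.
Section~\ref{sec:elast} recalls the definitions and proves the theorem.
Section~\ref{sec:vac}, on which the proof does not depend, shows that the
hypothesis at the crack is needed and comments on gas dynamics.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Measures and $BV$ Functions}

Let $\Omega\subset\RR$ be an open interval and let $M_{loc}$ be the space
of signed Radon measures on $\Omega$.  We write $\mu\{x\}$ for the mass
that $\mu$ assigns to the point $x$.  A locally integrable function $g$ is
identified with the measure $g\,dx$, which has no atoms.  Limits of such
functions are understood as essential limits.

We recall the basic facts about $BV$ functions of one variable; see
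\cite[\S3.2]{AFP}.  A distribution $g$ has derivative $\DD_xg\in M_{loc}$
if and only if it is a function in $BV_{loc}$.  In that case it has finite
one-sided limits everywhere, and
\begin{equation}
  (\DD_xg)\{x\} = [g] := g(x+)-g(x-).
\label{jump}
\end{equation}
A product of two $BV_{loc}$ functions is in $BV_{loc}$.

\subsection{Gelfand-Sobolev Spaces}

Fix $0<T<\infty$ and $1\le q\le\infty$.  A map $f:[0,T]\to M_{loc}$ belongs
to $W^{1,q}_{w*}=W^{1,q}_{w*}(0,T;M_{loc})$ if there is a weak* measurable
map $f':(0,T)\to M_{loc}$ such that $t\mapsto|f'(t)|(K)$ is in $L^q(0,T)$
for each compact $K\subset\Omega$, and
\begin{equation}
  \langle f(t),\varphi\rangle - \langle f(0),\varphi\rangle
  = \int_0^t\langle f'(s),\varphi\rangle\;ds
  \com{for all} \varphi\in C_c(\Omega),\ t\in[0,T].
\label{ftc}
\end{equation}
This is the integral form of the definition in~\cite{MY1,MY2}.  Maps which
agree for a.e.~$t$ are identified, and \eqref{ftc} selects the continuous
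representative, which is the one that takes on the Cauchy data.  Countably
many test functions determine a measure and its sign, so equations and
inequalities between weak* equivalence classes hold as relations between
measures for a.e.~$t$.

\begin{lemma}
\label{lem:atom}
If $f\in W^{1,q}_{w*}$ and $x\in\Omega$, then $t\mapsto f(t)\{x\}$ is
absolutely continuous on $[0,T]$, with derivative $f'(t)\{x\}$ for
a.e.~$t$.
\end{lemma}

\begin{proof}
Let $\varphi_n(y)=(1-n|y-x|)_+$, which for large $n$ is supported in a
fixed compact $K\subset\Omega$.  For any $\mu\in M_{loc}$ we have
$\langle\mu,\varphi_n\rangle\to\mu\{x\}$ and
$|\langle\mu,\varphi_n\rangle|\le|\mu|(K)$.  Dominated convergence in
\eqref{ftc} thus gives
$f(t)\{x\}-f(0)\{x\}=\int_0^tf'(s)\{x\}\,ds$.
\end{proof}

\section{Fracture in Elasticity}
\label{sec:elast}

\subsection{Weak* Solutions}

As in \cite[\S6]{MY2}, the stress $\tau:(0,\infty)\to\RR$ satisfies
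$\tau'>0$, $\tau''<0$ and $\tau(u_0)=0$ for some $u_0>0$, and the stored
energy is $W(u)=\int_{u_0}^u\tau(s)\,ds$.  By concavity and monotonicity,
the limits
\[
  L_\tau := \lim_{u\to\infty}\frac{\tau(u)}{u}\in[0,\infty), \qquad
  \tau_\infty := \lim_{u\to\infty}\tau(u)
   = \lim_{u\to\infty}\frac{W(u)}{u}\in(0,\infty]
\]
exist.  For a positive measure $U$ with atomic part $U_a$, whose
absolutely continuous part has density $u>0$, the stress and energy are
defined in~\cite{MY2} to be
\begin{equation}
  \wh\tau(U) := \tau(u) + L_\tau\,U_a \com{and}
  \wh W(U) := W(u) + \tau_\infty\,U_a.
\label{ext}
\end{equation}
Here $\tau(u)$ is required to be locally integrable, and $\infty\cdot0=0$.

\begin{definition}
A \emph{weak* solution} of \eqref{elast} is a pair $U$,
$v\in W^{1,q}_{w*}$ such that, for a.e.~$t$, the measure $U(t)$ is
positive, $v(t)\in BV_{loc}$, and
\begin{equation}
  U' = \DD_xv, \qquad v' = \DD_x\wh\tau(U).
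\label{sys}
\end{equation}
It has a \emph{crack}, or fracture, at $(t,x)$ if $U(t)\{x\}>0$.  It is an
\emph{entropy solution} if in addition
$\eta:=\frac12v^2+\wh W(U)\in W^{1,q}_{w*}$ and, for a.e.~$t$,
\begin{equation}
  \eta' \le \DD_x\big(v\,\wh\tau(U)\big).
\label{ent}
\end{equation}
\end{definition}

We will see in \eqref{stress} that $\wh\tau(U)$ is a $BV_{loc}$ function,
so that the right side of \eqref{ent} is a measure.

Before applying the entropy condition, Miroshnikov and Young impose
\emph{consistency of the medium}: at a crack, the strain tends to a value
$u_*$.  Their last step uses $\tau(u_*)<\tau_\infty$, that is,
$u_*<\infty$.  The following weaker condition is enough for us.

\begin{definition}
A weak* solution is \emph{consistent} if, for each $x$ and for a.e.~$t$
such that $U(t)\{x\}>0$, the strain $u(t,y)$ does not tend to $\infty$ as
$y\to x$.
\end{definition}

\subsection{Properties of Weak* Solutions}

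Let $(U,v)$ be any weak* solution.  By the second equation of \eqref{sys},
the derivative of $\wh\tau(U)$ is a measure, so $\wh\tau(U)$ is a
$BV_{loc}$ function and has no atoms.  By \eqref{ext}, this says that
\begin{equation}
  L_\tau\,U_a=0 \com{and}
  \sigma:=\wh\tau(U)=\tau(u)\in BV_{loc}, \com{for a.e.~$t$.}
\label{stress}
\end{equation}

Now fix $x\in\Omega$ and set $w(t):=U(t)\{x\}\ge0$, which is absolutely
continuous by Lemma~\ref{lem:atom}.  Since $v(t)$ is a function,
$v(t)\{x\}=0$.  Evaluating both equations \eqref{sys} on $\{x\}$, and
using the lemma on the left and \eqref{jump} on the right, we get
\begin{equation}
  w'=[v] \com{and} 0=[\sigma], \com{for a.e.~$t$.}
\label{RH}
\end{equation}
The exceptional set of times may depend on $x$; this is harmless because
$x$ stays fixed.  We write $\sigma_*(t)$ for the common value of
$\sigma(t,x-)$ and $\sigma(t,x+)$.

We can now prove the theorem of \cite[\S6.2]{MY2}, in the following form.

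\begin{theorem}
\label{thm:main}
Let $1\le q\le\infty$.
\begin{enumerate}
\item[\rm(i)] Weak* solutions with a crack exist if and only if
  $L_\tau=0$.
\item[\rm(ii)] In a consistent entropy solution, the width $U(t)\{x\}$ is
  nonincreasing on $[0,T]$ for every $x\in\Omega$.  In particular, every
  crack is present in the initial data, at the same point and with at
  least the same width.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $L_\tau>0$, then \eqref{stress} gives $w=0$ for a.e.~$t$, hence for
all $t$ by continuity.  Since $x$ is arbitrary, there are no cracks.  If
$L_\tau=0$, choose $x_0\in\Omega$ and let two unstressed pieces move apart
rigidly,
\[
  U(t)=u_0+2\,t\,\delta_{x_0}, \qquad v(t,y)=\sgn(y-x_0).
\]
Then $U'=2\,\delta_{x_0}=\DD_xv$, while $v'=0$ and $\wh\tau(U)=0$.  This
is a consistent weak* solution for every $q$, and it has a crack for $t>0$.

(ii) By \eqref{ext}, we have $\eta(t)\{x\}=\tau_\infty\,w(t)$ for
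a.e.~$t$.  If $\tau_\infty=\infty$, then $w\equiv0$, because $\eta(t)$ is
locally finite and $w$ is continuous.  If $\tau_\infty<\infty$, we evaluate
\eqref{ent} on $\{x\}$.  By Lemma~\ref{lem:atom}, \eqref{jump} and
\eqref{RH},
\begin{equation}
  \tau_\infty\,w' \le [v\,\sigma] = \sigma_*\,[v] = \sigma_*\,w'
  \com{for a.e.~$t$.}
\label{key}
\end{equation}
Since $\tau$ increases strictly to $\tau_\infty$, we have
$\sigma_*\le\tau_\infty$, with equality only if $u(t,y)\to\infty$ as
$y\to x$.  Consistency and \eqref{key} therefore give $w'\le0$ a.e.\ on
$\{w>0\}$.  On $\{w=0\}$ the function $w$ is at its minimum, so $w'=0$
a.e.\ there.  Being absolutely continuous, $w$ is nonincreasing.
\end{proof}

\subsection{Comparison to the Original Proof}

The argument of~\cite{MY2} starts from a representation of the solution by
Heaviside functions and a Dirac mass along a curve $X(t)$.  It
differentiates the strain, velocity, stress, entropy and entropy flux,
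requires the coefficients of $\DD_x\delta_{X(t)}$ to vanish, cancels the
regular terms by the classical energy identity, and then separates shocks
from cracks.  Lemma~\ref{lem:atom} replaces all of these steps.  For the
existence statement, the rigid motion above replaces the two-shock example
of~\cite{GT}.  Because no structure is assumed, the proof also covers
solutions with infinitely many cracks, or with shocks accumulating at a
crack.

We did not need the fact that cracks are stationary, but it too follows
from the lemma.  By continuity of $w$, the location of any crack is an
atom of $U(r)$ for some rational $r$.  All cracks thus lie in a fixed
countable set, so a continuous curve of cracks is constant.

\section{The Vacuum}
\label{sec:vac}

\subsection{Necessity of Finite Strain}

Part (ii) of the theorem is false if the strain may tend to infinity at
the crack.  The reason is that, for $\tau_\infty<\infty$, the system
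\eqref{elast} describes a gas with pressure $\tau_\infty-\tau$, and in a gas
two rarefactions can open a vacuum.  The following is the familiar Riemann
solution of this kind; compare \cite[\S4]{MY2}.  Take $\Omega=\RR$ and
$\tau(u)=\frac13(1-u^{-3})$, so that $L_\tau=0$ and $\tau_\infty=\frac13$,
and set
\[
  h=\min\big\{1,\sqrt{|x|/t}\,\big\}, \qquad
  U=\frac1h+2\,t\,\delta_0, \qquad
  v=(1+h)\,\sgn x.
\]
The data $U(0)=1$, $v(0)=2\sgn x$ contain no crack.  For $t>0$ and
$x\ne0$, the fields $u=1/h$, $v$ and $\sigma=\frac13(1-h^3)$ are locally
Lipschitz.  They are locally constant for $|x|>t$, while for $0<|x|<t$,
\[
  \partial_tu=\partial_xv=\frac1{2\,t\,h} \com{and}
  \partial_tv=\partial_x\sigma=-\frac{h\,\sgn x}{2\,t}.
\]
By the chain rule, $\partial_t\big(\frac12v^2+W(u)\big)=\partial_x(v\sigma)$
there as well.  All these derivatives are $O\big((t|x|)^{-1/2}\big)$ on
$|x|<t$, so they are bounded in $L^1(\RR)$ uniformly in $t$, and $U$, $v$,
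$\eta\in W^{1,\infty}_{w*}$.  At $x=0$ we have $w'=2=[v]$, $[\sigma]=0$ and
$\tau_\infty\,w'=\frac23=[v\sigma]$.  Thus \eqref{sys} holds, \eqref{ent}
holds with equality, and a crack opens.

\subsection{Application to Gas Dynamics}

For a gas with specific volume measure $V$, velocity $v$ and pressure $p$,
the equations are $V'=\DD_xv$ and $v'=-\DD_xp$.  With $w=V(t)\{x\}$,
Lemma~\ref{lem:atom} gives $w'=[v]$ and $[p]=0$, exactly as in \eqref{RH}.
The energy has no atoms, so the entropy production assigns to $\{x\}$ the
mass $[v\,p]=p\,w'$, which is zero at a vacuum where $p=0$.  These are the
vacuum relations of \cite[\S\S3.4--3.5]{MY2}.

It is also shown in \cite[\S3.2]{MY2}, by an Egorov-type theorem and a
sequence of moving test functions, that the density of $V$ can blow up
along a curve only where the curve is at rest.  This too can be seen at
fixed material points.

\begin{proposition}
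Let $f\in W^{1,1}_{w*}$ and $X\in C^1([0,T];\Omega)$.  Let $S$ be the set
of times $t$ at which the density of $f(t)$ tends to $\infty$ on at least
one side of $X(t)$.  Then $X'=0$ a.e.\ on $S$.
\end{proposition}

\begin{proof}
Choose $[c,d]\subset\Omega$ so that $X$ takes values in $(c,d)$, and define
the finite nondecreasing function
\[
  m(x):=|f(0)|\big((c,x)\big)+\int_0^T|f'(s)|\big((c,x)\big)\;ds,
  \qquad c<x<d.
\]
By \eqref{ftc}, $|f(t)|\big((y,z)\big)\le m(z)-m(y)$ for all $t$ and all
$c<y<z<d$.  By Lebesgue's theorem, $m$ has a finite derivative outside a
null set $N$.  For $x\notin N$ and any $t$, it follows that
$|f(t)|\big((x-r,x+r)\big)=O(r)$ as $r\to0$, which excludes blowup on
either side of $x$.  Hence $S\subset X^{-1}(N)$.  Finally, $X$ is a local
diffeomorphism where $X'\ne0$, so $X^{-1}(N)\cap\{X'\ne0\}$ is null.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AFP}
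L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation
and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BSTT}
M.~Bertsch, F.~Smarrazzo, A.~Terracina and A.~Tesei, \emph{Radon
measure-valued solutions of first order hyperbolic conservation laws},
arXiv:1803.09997.

\bibitem{DS}
F.~Demengel and D.~Serre, \emph{Nonvanishing singular parts of measure
valued solutions for scalar hyperbolic equations}, Comm. Partial
Differential Equations, 16 (1991), pp.~221--254.

\bibitem{GT}
J.~Giesselmann and A.~E. Tzavaras, \emph{Singular limiting induced from
continuum solutions and the problem of dynamic cavitation}, Arch. Ration.
Mech. Anal., 212 (2014), pp.~241--281; arXiv:1306.6084.

\bibitem{MY1}
A.~Miroshnikov and R.~Young, \emph{Weak* solutions I: A new perspective on
solutions to systems of conservation laws}, arXiv:1511.02579.

\bibitem{MY2}
A.~Miroshnikov and R.~Young, \emph{Weak* solutions II: The vacuum in
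Lagrangian gas dynamics}, SIAM J. Math. Anal., 49 (2017), pp.~1810--1843;
arXiv:1608.07746.

\bibitem{PS}
K.~A. Pericak-Spector and S.~J. Spector, \emph{Nonuniqueness for a
hyperbolic system: cavitation in nonlinear elastodynamics}, Arch. Rational
Mech. Anal., 101 (1988), pp.~293--317.

\bibitem{Wagner}
D.~H. Wagner, \emph{Equivalence of the Euler and Lagrangian equations of
gas dynamics for weak solutions}, J. Differential Equations, 68 (1987),
pp.~118--136.

\end{thebibliography}

\end{document}
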